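\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\lis}{\operatorname{lis}}
\title{Box-ball systems \\ and \\ the optimal relaxation time of the $Q$-symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Fukuda showed that the $P$-symbol of a box-ball system is conserved and that
the $Q$-symbol evolves on its own. For every width of the initial state and
every list of soliton lengths, we find the optimal time after which the
solitons are separated and the $Q$-symbol is a linear function of time.
In particular, a permutation of $n\ge5$ letters needs at most $n-3$ steps,
with equality for exactly one $Q$-symbol, as conjectured by Drucker, Garcia,
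Gunawan, Rumbolt and Silver. We also classify the states whose solitons are
the rows of the $P$-symbol, and solve their evolution. This proves two
conjectures of Cofie, Fugikawa, Gunawan, Stewart and Zeng.
\end{abstract}

\section{Introduction}
The box-ball system (BBS) of Takahashi and Satsuma \cite{TS}, \cite{T} is a
cellular automaton in which every state eventually breaks up into solitons.
It has been analyzed by means of crystals \cite{FOY} and of rigged
configurations \cite{KOSTY}, \cite{KSY}. Fukuda \cite{Fk} encoded a state by
its Robinson-Schensted-Knuth (RSK) pair $(P,Q)$, and proved that $P$ is
conserved while $Q$ evolves by a rule which does not involve $P$.
Once the solitons have separated, more is true: the word of the balls is
itself conserved, and each entry of $Q$ grows at a constant rate.
We sharpen Fukuda's theorem in two ways.
\begin{itemize}
\item
If the balls start in $L$ consecutive boxes and the soliton lengths are
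$\Lambda_1,\Lambda_2,\ldots$, then this linear regime has begun by the time
\[
\max_{l<l'}\left\lceil\frac{L-\sum_i\min(l,\Lambda_i)}{l'-l}\right\rceil ,
\]
where $l<l'$ are adjacent values among the $\Lambda_i$.
The bound is attained for every $\Lambda$ and every $L\ge|\Lambda|$.
\item
The states whose solitons are the rows of $P$, called {\em good}, are
characterized by a simple condition on the columns of $Q$. Their $Q$-symbols
are counted by a product formula, and can be written down at any time
without running the system.
\end{itemize}

The closest earlier results are those of \cite{DGGRS} and \cite{CFGSZ}, on
states given by a permutation of $n$ letters. Drucker et al.\ found a
$Q$-symbol which needs $n-3$ steps, and conjectured that all others need fewer
\cite[Conjecture 1.1]{DGGRS}. Cofie et al.\ showed that the number of steps
depends only on $Q$. They proved the bound $n-3$ when $Q$ has shape
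$(n-3,2,1)$, and the bound $1$ when $\Lambda$ is a hook. They also conjectured
that good permutations are closed under consecutive patterns, and that their
$Q$-symbols are counted by the Motzkin numbers \cite[Section 8]{CFGSZ}.
We prove all three conjectures. The good $Q$-symbols of permutations turn out
to be the transposes of the Richardson tableaux, which Karp and Precup
\cite{KP} introduced in the study of Springer fibers.

Section 2 collects the facts we need on tableaux and rigged configurations.
Section 3 states the results for the standard BBS, and Section 4 proves them.
Section 5 allows repeated colors and boxes of larger capacity.
Section 6 gives examples.

Our main tool is the linearization of the BBS by Kuniba, Okado, Sakamoto,
Takagi and Yamada \cite{KOSTY}, which also leads to a piecewise-linear
solution for arbitrary states \cite{KSY}. What we add to it is a two-sided
estimate for the positions of the outgoing solitons
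(Proposition \ref{prop:est}). A different link between the BBS and RSK,
through skew column insertion, is studied in \cite{IMSS}.

\section{Preliminaries}
\subsection{Partitions and the RSK correspondence}
The squares of a Young diagram are called {\em cells}. For a partition
$\lambda$, let $m_l(\lambda)$ be the number of parts equal to $l$, and let
\[
q_l(\lambda)=\sum_i\min(l,\lambda_i)
\]
be the number of cells in the first $l$ columns. We call $l<l'$ {\em adjacent
parts} if both are parts of $\lambda$ and no part lies strictly between them.

Let $w$ be a word in distinct letters, and let $\lambda$ be the shape of its
row-insertion tableau. We use two classical facts \cite{F}. By Greene's
theorem, $\lambda_1+\cdots+\lambda_k$ is the largest size of a union of $k$
increasing subsequences of $w$. In particular $\lambda_1=\lis(w)$, the length
of a longest increasing subsequence. By the row bumping lemma, $w_i<w_{i+1}$
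if and only if the cell created by $w_{i+1}$ is weakly above, and strictly to
the right of, the cell created by $w_i$.

\subsection{Rigged configurations}
Fix a partition $\nu^{(0)}$. A {\em rigged configuration} over $\nu^{(0)}$ is
a sequence of partitions $\nu^{(1)},\nu^{(2)},\ldots$, almost all empty, in
which each row (a {\em string}) carries an integer $J$ (its {\em rigging}).
A string of length $l$ in $\nu^{(a)}$ must satisfy
\begin{equation}\label{eq:vac}
0\le J\le p^{(a)}_l:=q_l(\nu^{(a-1)})-2q_l(\nu^{(a)})+q_l(\nu^{(a+1)}).
\end{equation}
Strings of equal length are unordered. A string is {\em singular} if
$J=p^{(a)}_l$. We agree that each $\nu^{(a)}$ also has a singular string of
length $0$.

A word in the letters $0,1,2,\ldots$ is a {\em lattice word} if, for all
$a\ge1$, each initial segment has at least as many letters $a-1$ as letters
$a$. Starting from the empty configuration, we read such a word from left to
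right by the following rule.

\medskip\noindent
{\bf Appending a letter $b$:}
{\sl For $a=b,b-1,\ldots,1$, select a longest singular string of $\nu^{(a)}$,
subject for $a<b$ to being no longer than the one selected in $\nu^{(a+1)}$.
Then add a part $1$ to $\nu^{(0)}$, lengthen each selected string by one, and
give it the rigging which makes it singular. Keep all other riggings.}

\medskip\noindent
The rule is undone as follows. For $a=1,2,\ldots$, select a shortest singular
string of positive length in $\nu^{(a)}$ which is no shorter than the previous
one, and stop when there is none. The last letter is the number of selected
strings. Remove a part of $\nu^{(0)}$, shorten the selected strings by one, and
make them singular.

\begin{theorem}[\cite{KKR}, \cite{KR}; see also {\cite[Section 3]{LPS}}]
\label{thm:KKR}
This rule is a bijection from the lattice words of length $k$ to the rigged
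configurations over $(1^k)$, and $|\nu^{(a)}|$ is the number of letters
$\ge a$. For any $\nu^{(0)}$, the number of rigged configurations with
$|\nu^{(a-1)}|-|\nu^{(a)}|=\lambda_a$ for all $a\ge1$ is the Kostka number
$K_{\lambda,\nu^{(0)}}$.
\end{theorem}

The next property of the rule is well known.
\begin{lemma}\label{lem:strip}
When a weakly decreasing sequence of positive letters is appended, the cells
added to any one $\nu^{(a)}$ lie in strictly increasing columns.
\end{lemma}
\begin{proof}
Let $b\ge b'\ge1$ be consecutive letters, selecting strings of lengths
$\ell_1\le\cdots\le\ell_b$ and $\ell'_1\le\cdots\le\ell'_{b'}$. After the first
letter, $\nu^{(a)}$ has a singular string of length $\ell_a+1$ for each
$a\le b$. Hence $\ell'_{b'}>\ell_{b'}$. If $\ell'_{a+1}>\ell_{a+1}$, then
$\ell_a+1\le\ell'_{a+1}$, so that $\ell'_a>\ell_a$.
\end{proof}

\section{Box-ball system}
\subsection{Standard BBS and steady states}
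A state of the {\em standard} BBS is a placement of balls of colors
$1,\ldots,n$ in distinct boxes, the boxes being indexed by $\mathbf Z$. In one
step, the balls $1,2,\ldots,n$ jump in turn to the nearest empty box on their
right. The step is undone by moving $n,\ldots,2,1$ to the left in the same way.

The {\em word} of a state lists its colors from left to right. The
{\em $P$-symbol} is the insertion tableau of the word. The {\em $Q$-symbol}
records in each cell the label of the box whose ball created that cell.
Fukuda's theorem \cite[Theorems 3.1 and 5.1]{Fk} says that $P$ is conserved,
and that the $Q$-symbol $Q_{t+1}$ at time $t+1$ is a function of $Q_t$ alone.
This remains true if colors are repeated, balls of one color being moved from
left to right.

A {\em run} is a maximal block of adjacent boxes filled with increasing colors.
A state is {\em steady} if its runs survive all later steps. Let
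$s_1,\ldots,s_r$ be the runs from left to right. Let $l_j$ be the length of
$s_j$, and $g_j$ the number of empty boxes between $s_j$ and $s_{j+1}$.
By \cite[Proposition C]{DGGRS}, which goes back to \cite{LLPS}, the state is
steady if and only if $l_1\le\cdots\le l_r$ and the $(i+g_j)$-th ball of $s_j$,
whenever it exists, is larger than the $i$-th ball of $s_{j+1}$. Equivalently,
\begin{equation}\label{eq:steady}
l_1\le\cdots\le l_r,\qquad
g_j\ge h_j:=\lis(s_js_{j+1})-l_{j+1}\quad(1\le j<r).
\end{equation}
In this case the carrier of \cite[Section 3.3]{Fk} unloads $s_j$ into the $l_j$
boxes which follow it. Thus each run advances by its own length at every step.

Every state eventually becomes steady. The least $t\ge0$ at which this happens
is its {\em steady-state time}. The final runs are its {\em solitons}, and
their lengths form its {\em soliton partition} $\Lambda$.
By \cite[Lemma 3.5]{LLPS}, at any time
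\begin{equation}\label{eq:LLPS}
\Lambda_1+\cdots+\Lambda_k=\max\sum_{i=1}^k
\bigl(\lis(\mbox{balls in }I_i)-\#\{\mbox{empty boxes in }I_i\}\bigr),
\end{equation}
where $I_1,\ldots,I_k$ are disjoint, possibly empty, intervals of boxes.

\subsection{Main results}
For a partition $\Lambda$ and an integer $L\ge|\Lambda|$, put
\[
t(\Lambda,L)=\max_{l<l'}\left\lceil\frac{L-q_l(\Lambda)}{l'-l}\right\rceil,
\]
the maximum being over adjacent parts of $\Lambda$. It is $0$ if all parts are
equal.

\begin{theorem}\label{thm:main}
Consider the states of the standard BBS which lie in the boxes $1,\ldots,L$ and
have soliton partition $\Lambda$.
\begin{enumerate}
\item
Each of them is steady from time $t(\Lambda,L)$ on. From then on the word
itself is conserved, and $Q_{t+1}=Q_t+V$ entrywise, for a fixed filling $V$ by
parts of $\Lambda$.
\item
For every $\Lambda$, every $L\ge|\Lambda|$ and every standard tableau $P$ of
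shape $\Lambda$, one of these states has $P$-symbol $P$ and steady-state time
$t(\Lambda,L)$. Its $Q$-symbol does not follow a linear law from any earlier
time $t\ge0$.
\end{enumerate}
\end{theorem}

A permutation of $n$ letters is regarded as a state in the boxes $1,\ldots,n$.
\begin{corollary}\label{cor:n-3}
For $n\ge5$, every permutation of $n$ letters has steady-state time at most
$n-3$. Equality holds if and only if its $Q$-symbol has the rows
\[
(1,2,5,6,\ldots,n-1),\qquad(3,4),\qquad(n).
\]
\end{corollary}

A state, or its $Q$-symbol, is {\em good} if $\Lambda$ is the shape of $P$.
For permutations this is equivalent to the solitons being the rows of $P$
\cite[Theorem A]{DGGRS}, so it agrees with the notion of \cite{CFGSZ}.

Suppose that all balls lie in positive boxes. Let $c_k$ be the number of the
column of $Q$ containing $k$, with $c_k=\infty$ if box $k$ is empty. The
{\em column sequence} $c_1c_2\cdots$ determines $Q$. Let $c^{[l]}$ be the
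subsequence of its letters $\ge l$, and consider the following condition.

\medskip\noindent
{\bf(R)} {\sl For every $l\ge1$, each letter $l+1$ of $c^{[l]}$ is immediately
preceded in $c^{[l]}$ by a letter $l$.}

\medskip\noindent
Call a letter $l$ {\em free} if the next letter of $c^{[l]}$ is not $l+1$.
Its {\em phase} is the number of letters larger than $l$ on its left.

\begin{theorem}\label{thm:good}
For states of the standard BBS in positive boxes, the following hold.
\begin{enumerate}
\item
A state is good if and only if it satisfies {\rm(R)}.
\item
Let $L\ge|\lambda|$. The phases give a bijection from the good $Q$-symbols of
shape $\lambda$ with entries in $[1,L]$ to the choices, for each $l$, of a
multiset of $m_l(\lambda)$ integers in $[0,L-q_l(\lambda)]$. Their number is
\[
N(\lambda,L)=\prod_{l\ge1}\binom{L-q_l(\lambda)+m_l(\lambda)}{m_l(\lambda)}.
\]
\item
One step adds $l$ to the phase of each free letter $l$ of a good state. A good
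state is steady if and only if, for all $l<l'$, no free letter $l$ has a larger
phase than a free letter $l'$.
\item
A good state stays good when its leftmost or its rightmost ball is removed.
\end{enumerate}
\end{theorem}

The inverse of the bijection is explicit. Start from
$c^{[\lambda_1+1]}=\infty\infty\cdots$. To pass from $c^{[l+1]}$ to $c^{[l]}$,
put a letter $l$ in front of each $l+1$. For each phase $\varphi$, put one more
$l$ right after the $\varphi$-th letter of $c^{[l+1]}$ (at the start if
$\varphi=0$). Together with part 3, this gives $Q_t$ for every $t$.

A standard tableau is a {\em Richardson tableau} \cite{KP} if, for each entry
$x$ in a row $i>1$, the largest entry less than $x$ in the rows $\ge i-1$ lies
in row $i-1$.
\begin{corollary}\label{cor:motzkin}
A standard tableau is good if and only if its transpose is a Richardson
tableau. The number of good standard tableaux with $n$ cells is the Motzkin
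number $M_n$. Every consecutive pattern of a good permutation is good.
\end{corollary}

\begin{remark}
Karp and Precup proved that Richardson tableaux are counted by $M_n$, and by
the product $N(\lambda,|\lambda|)$ for the shape conjugate to $\lambda$; see
also \cite{EFKL}. The same product is the contribution of Kirillov's maximal
configuration to a Kostka number \cite{Ki}. The insertion of free letters
resembles the slot decomposition of the one-color BBS \cite{FNRW}.
\end{remark}

\subsection{The rigged configuration of a $Q$-symbol}
Let $u_k$ be the number of the row of $Q$ containing $k$, with $u_k=0$ if box
$k$ is empty. By the row bumping lemma, the runs are the maximal weakly
decreasing blocks of positive letters in $u$.

For large $M$ the word $u_{1-M}\cdots u_k$ is a lattice word. Apply
Theorem \ref{thm:KKR} to it, and subtract $M$ from the riggings in $\nu^{(1)}$
and from the numbers $p^{(1)}_l$. Thus, just after box $k$ has been read,
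\begin{equation}\label{eq:p1}
p^{(1)}_l=k-2q_l(\nu^{(1)})+q_l(\nu^{(2)})\qquad(l\ge1).
\end{equation}
An extra initial $0$ raises these numbers and these riggings by one, so the
result does not depend on $M$. The strings do not change after the last ball,
and we denote the final collection by $R(Q)$. The map $R$ is injective. If $Q$
has shape $\lambda$, then
\begin{equation}\label{eq:size}
|\nu^{(a)}|=\lambda_a+\lambda_{a+1}+\cdots .
\end{equation}
The {\em phase} of a string of length $l$ in $\nu^{(1)}$ is $\varphi=J+l$.
We shall see that for good states these are the phases of the free letters.

Recolor the ball in box $k$ with $n+1-u_k$. Read backwards, with the order of
the colors reversed, every initial segment of the new word is a Yamanouchi
word. Its insertion shape is therefore its content \cite[Section 5.2]{F}, and
the recolored state has the same $Q$-symbol. By Fukuda's theorem, the sequence
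$u$ thus evolves as a BBS in which larger letters move first. This is the
setting of the following known result.

\begin{theorem}[{\cite[Proposition 2.6]{KOSTY}}, {\cite[Section 3.2]{KSY}}]
\label{thm:lin}
In $R(Q)$, the partition $\nu^{(1)}$ is the soliton partition. One step adds
$l$ to the rigging of each string of length $l$ in $\nu^{(1)}$, and changes
nothing else.
\end{theorem}

The main results rest on two propositions.
\begin{proposition}\label{prop:window}
The map $R$ is a bijection from the tableaux with distinct entries in $[1,L]$
to the collections of strings which satisfy \eqref{eq:vac} for $a\ge2$, and
\begin{equation}\label{eq:window}
0\le\varphi\le L+l-2q_l(\nu^{(1)})+q_l(\nu^{(2)})
\end{equation}
for each string of length $l$ in $\nu^{(1)}$.
\end{proposition}

For a steady state, let $\kappa_j$ be the last box of $s_j$, and put
\[
\sigma_j=l_1+\cdots+l_j,\qquad z_j=\kappa_j-\sigma_j,\qquad h_0=0.
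\]
Note that $g_j=z_{j+1}-z_j$.

\begin{proposition}\label{prop:est}
Suppose that at time $0$ each string of length $l$ in $\nu^{(1)}=\Lambda$
satisfies
\[
\alpha_l\le\varphi\le\beta_l+l-2q_l(\Lambda)+q_l(\nu^{(2)}),
\]
for given integers $\alpha_l,\beta_l$. If the state at time $t$ is steady, then
for each $j$, with $l=l_j$,
\begin{equation}\label{eq:est}
\alpha_l+tl+h_{j-1}\ \le\ z_j\ \le\ \beta_l+tl-q_l(\Lambda).
\end{equation}
Moreover, the state is steady at every time $t_0$ such that
\begin{equation}\label{eq:time}
t_0(l'-l)\ge\beta_l-\alpha_{l'}-q_l(\Lambda)
\end{equation}
for all adjacent parts $l<l'$ of $\Lambda$.
\end{proposition}

\section{Proof of the main results}
\subsection{Proof of Proposition \ref{prop:window}}
Take a collection which satisfies \eqref{eq:vac} for $a\ge2$ and the upper
bounds in \eqref{eq:window}. Adding a large $M$ to the riggings in $\nu^{(1)}$
makes it a rigged configuration over $(1^{L+M})$. By Theorem \ref{thm:KKR},
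such collections correspond exactly to the tableaux with distinct entries
$\le L$. It remains to show that all entries are positive if and only if all
phases are nonnegative.

Let $u'$ be the sequence $u$ one step later. By Theorem \ref{thm:lin}, the
phases of $u$ are the riggings of $u'$. By Theorem \ref{thm:KKR} with $M=0$ and
the injectivity of $R$, they are nonnegative if and only if

\medskip\noindent
$(\ast)$ {\sl $u'_k=0$ for $k\le0$, and $u'_1u'_2\cdots$ is a lattice word.}

\medskip
Suppose that $u_k=0$ for $k\le0$. The letters $1$ move last, starting with the
leftmost, so the places they leave stay vacant. Hence each $1$ of $u'$ is
preceded by a $0$ of its own in a positive box. The lattice inequalities
between positive letters hold for every $Q$-symbol. This gives $(\ast)$.

Conversely, assume $(\ast)$ and undo the step. The letters $1$ move to the left
first, then the letters $2$, and so on, each time starting with the rightmost.
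When the letters $a$ are about to move, the places which hold $a-1$ in $u'$ are
vacant. The moves pair the letters $a$ with vacancies as closing brackets are
paired with opening brackets. By $(\ast)$, each of them finds a partner in a
positive box. So $u_k=0$ for $k\le0$. \qed

\subsection{Proof of Proposition \ref{prop:est}}
In a steady state, let $\mu_j$ be the partition $\nu^{(2)}$ just after box
$\kappa_j$ has been read, and put
\[
\varepsilon_j=\sigma_j-l_j-q_{l_j}(\mu_j).
\]

\begin{lemma}\label{lem:strings}
In a steady state, the strings of $\nu^{(1)}$ correspond to the runs. The
string of $s_j$ has length $l_j$ and phase $\varphi_j=z_j-\varepsilon_j$.
\end{lemma}
\begin{proof}
By \eqref{eq:steady}, the runs $s_1,\ldots,s_j$ alone form a steady state. Its
$Q$-symbol consists of the entries $\le\kappa_j$ of $Q$. So, by
Theorem \ref{thm:lin}, $\nu^{(1)}$ has the parts $l_1,\ldots,l_j$ after box
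$\kappa_j$. Hence $s_j$ adds one cell to each of the columns $1,\ldots,l_j$,
and by Lemma \ref{lem:strip} it does so in this order.

The first letter of $s_j$ therefore creates a string. For $i>1$, its $i$-th
letter lengthens a singular string of length $i-1$. The preceding letter has
just produced such a string, and singular strings of equal length are
indistinguishable. We may thus assume that one string is lengthened throughout,
and that the older strings are untouched. The new string is singular after box
$\kappa_j$, so its rigging is $\kappa_j-2\sigma_j+q_{l_j}(\mu_j)$ by
\eqref{eq:p1}. Adding $l_j$ gives the phase.
\end{proof}

\begin{lemma}\label{lem:back}
Suppose that the state at time $t$ is steady and that $t_0\le t$. If
\[
g_j-(t-t_0)(l_{j+1}-l_j)\ge h_j
\]
whenever $l_j<l_{j+1}$, then the state at time $t_0$ is steady.
\end{lemma}
\begin{proof}
Move each $s_j$ to the left by $(t-t_0)l_j$ boxes. The new gaps are at least
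$h_j$, also when $l_j=l_{j+1}$. If a gap is $0$, then $h_j=0$, so $s_js_{j+1}$
is not increasing. Hence the $s_j$ are still the runs, and the new state is
steady by \eqref{eq:steady}. It reaches the given state in $t-t_0$ steps, and
the BBS is reversible.
\end{proof}

We now prove \eqref{eq:est}. Put $l=l_j$. By \eqref{eq:size} and Greene's
theorem, $|\mu_j|=\sigma_j-\lis(s_1\cdots s_j)$. Hence
\begin{equation}\label{eq:eps}
\varepsilon_j\ge\sigma_j-l-|\mu_j|=\lis(s_1\cdots s_j)-l\ge h_{j-1}.
\end{equation}
Since $\varphi_j\ge\alpha_l+tl$, Lemma \ref{lem:strings} gives the lower bound.

By Lemma \ref{lem:strip}, each of the $r-j$ later runs adds at most $l$ cells
to the first $l$ columns of $\nu^{(2)}$. Thus
\begin{equation}\label{eq:later}
q_l(\nu^{(2)})\le q_l(\mu_j)+(r-j)l .
\end{equation}
On the other hand $q_l(\Lambda)=\sigma_j+(r-j)l$. Therefore
\[
\varphi_j-tl\le\beta_l+l-q_l(\Lambda)-\sigma_j+q_l(\mu_j)
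=\beta_l-q_l(\Lambda)-\varepsilon_j ,
\]
which is the upper bound.

Finally, let $t_0$ satisfy \eqref{eq:time}, and choose $t\ge t_0$ at which the
state is steady. For $l=l_j<l'=l_{j+1}$, the two bounds give
\begin{equation}\label{eq:gap}
g_j\ge h_j+t(l'-l)-\bigl(\beta_l-\alpha_{l'}-q_l(\Lambda)\bigr).
\end{equation}
So Lemma \ref{lem:back} applies. \qed

\subsection{Proof of Theorem \ref{thm:good}}
{\em The configuration of a good state.}
Let $Q$ have shape $\lambda$. It is good if and only if $\nu^{(1)}=\lambda$.
In that case $\nu^{(2)},\nu^{(3)},\ldots$ form a rigged configuration over
$\lambda$. By \eqref{eq:size} and Theorem \ref{thm:KKR}, there is only
$K_{\lambda\lambda}=1$ possibility for it. The partitions
\begin{equation}\label{eq:max}
\nu^{(a)}=(\lambda_a,\lambda_{a+1},\ldots)
\end{equation}
have $p^{(a)}_l=\min(l,\lambda_{a-1})-\min(l,\lambda_a)=0$ for $a\ge2$ and
$l\le\lambda_a$. With all riggings $0$, they are that possibility. So $Q$ is
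good if and only if \eqref{eq:max} holds, and then all strings of $\nu^{(a)}$,
$a\ge2$, are singular. Since $q_l(\nu^{(2)})=q_l(\lambda)-l$ for
$l\le\lambda_1$, condition \eqref{eq:window} becomes
\begin{equation}\label{eq:box}
0\le\varphi\le L-q_l(\lambda).
\end{equation}

\medskip\noindent
{\em Part 4.}
Undo the letter of the rightmost ball. A string of some length $l\ge1$ is
selected in $\nu^{(1)}$. Let $b$ be the largest index with $\lambda_b=l$. A
string of length $l$ is then selected in each of $\nu^{(2)},\ldots,\nu^{(b)}$,
and none in $\nu^{(b+1)}$. The result is \eqref{eq:max} for $\lambda$ with one
cell removed from row $b$. So the smaller state is good.

Reflecting the boxes and reversing the order of the colors preserves the shape
of $P$, by Greene's theorem. It also preserves $\Lambda$, by \eqref{eq:LLPS}.
This settles the case of the leftmost ball.

\medskip\noindent
{\em Parts 1 and 2.}
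By part 4, a state is good if and only if its truncation to the boxes $\le k$
is good for every $k$. Suppose that the truncation at $k-1$ is good, of shape
$\lambda$, and that the entry $k$ lies in row $b$ and column $l+1$. Then
$\lambda_b=l$. By \eqref{eq:max}, the letter $b$ selects strings of length $l$
in $\nu^{(b)},\ldots,\nu^{(2)}$. In $\nu^{(1)}$ it selects the longest singular
string of length at most $l$. (For $b=1$ there are no longer strings.) Hence
the truncation at $k$ is good if and only if $\nu^{(1)}$ has a singular string
of length $l$. This is automatic for $l=0$.

Let $n_l(k)$ be the number of letters $>l$ among $c_1,\ldots,c_k$. It equals
$k$ minus the number of entries $\le k$ in the first $l$ columns of $Q$. As
long as the truncations are good, \eqref{eq:box} shows that after box $k$ the
strings of length $l\ge1$ in $\nu^{(1)}$ have phase at most $n_l(k)$, with
equality exactly for the singular ones. The letter $c_k$ acts on them as
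follows.
\begin{itemize}
\item If $c_k<l$, neither these strings nor $n_l$ change.
\item If $c_k=l$, a singular string of length $l$ and phase $n_l(k)$ appears.
\item If $c_k>l$, then $n_l$ increases, and no string of length $l$ is singular
afterwards. If $c_k=l+1$, one string of length $l$ and phase $n_l(k-1)$
disappears.
\end{itemize}
So a singular string of length $l$ exists exactly when the last letter $\ge l$
read so far is $l$. This proves part 1. Moreover, the string removed by a
letter $l+1$ has the phase of the letter $l$ which precedes it in $c^{[l]}$.
Hence the phases of the final strings are those of the free letters. Part 2 now
follows from Proposition \ref{prop:window} and \eqref{eq:box}.

\medskip\noindent
{\em Part 3.}
The first assertion follows from Theorem \ref{thm:lin}. In a good steady state,
the truncation at $\kappa_j$ is good, so it has shape $(l_j,\ldots,l_1)$. Then
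$\mu_j=(l_{j-1},\ldots,l_1)$ and $\varepsilon_j=0$. By Lemma \ref{lem:strings}
and \eqref{eq:eps},
\begin{equation}\label{eq:goodsteady}
z_j=\varphi_j,\qquad h_j=0 .
\end{equation}
Since $g_j\ge0$, the phases are ordered as claimed. Conversely, suppose that
they are so ordered at time $t_0$, and apply \eqref{eq:goodsteady} at a late
time $t$. For $l_j<l_{j+1}$, the number $g_j-(t-t_0)(l_{j+1}-l_j)$ is a
difference of phases at time $t_0$, and is nonnegative. By
Lemma \ref{lem:back}, the state at time $t_0$ is steady. \qed

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:window}, we may take $\alpha_l=0$ and $\beta_l=L$ in
Proposition \ref{prop:est}. Hence the state is steady from time $t(\Lambda,L)$
on. The word is then constant, so each ball always creates the same cell. At
each step, the entry of that cell grows by the length of the ball's soliton.
This proves part 1.

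For part 2, take a good $Q$-symbol of shape $\Lambda$, paired with the given
$P$. If $t(\Lambda,L)=0$, any choice with entries in $[1,L]$ will do.
Otherwise let $l<l'$ attain the maximum in $t(\Lambda,L)$. Give the free
letters $l$ the phase $L-q_l(\Lambda)$, and all other free letters the phase
$0$. By Theorem \ref{thm:good}, the state is not steady as long as
$L-q_l(\Lambda)+tl>tl'$, that is, for $t<t(\Lambda,L)$.

Suppose that $Q_{t+1}-Q_t$ is constant for $t\ge t_0$. At a late time, the
truncation at $\kappa_j$ has shape $(l_j,\ldots,l_1)$. By the row bumping
lemma, the first column of $Q_t$ therefore lists the first boxes of
$s_1,\ldots,s_r$. Go back linearly to time $t_0$. The entries belonging to each
$s_j$ still form an interval. These intervals are disjoint, because $Q_{t_0}$
has distinct entries. They are in the same order, because its first column
increases. As $h_j=0$, Lemma \ref{lem:back} shows that the state at time $t_0$
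is steady. \qed

\subsection{Proof of Corollary \ref{cor:n-3}}
Suppose that the steady-state time is at least $n-3$. By
Theorem \ref{thm:main}, some adjacent parts satisfy
\[
n-q_l(\Lambda)>(n-4)(l'-l).
\]
Then $2l\le q_l(\Lambda)\le3$. So $l=1$, and $\Lambda$ has two or three parts.
Two parts would give $n-2>(n-4)(n-2)$, which is false. Three parts give
$n-3>(n-4)(l'-1)$, so that $l'=2$. Thus $\Lambda=(n-3,2,1)$. Since
$t(\Lambda,n)=n-3$, the bound is proved.

It remains to find $Q$. The state at time $n-4$ is not steady. By
\eqref{eq:gap}, the hypothesis of Lemma \ref{lem:back} with $t_0=n-4$ holds
for $j=2$, and can fail for $j=1$ only by one unit. So at a late time $t$ both
estimates used for $g_1$ are equalities:
\begin{equation}\label{eq:equal}
z_1=t+n-3,\qquad z_2=2t+h_1 .
\end{equation}
The first forces equality in \eqref{eq:later} for $j=1$. As $\mu_1$ is empty,
$\nu^{(2)}$ has exactly two rows.

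For a string of length $n-3$, condition \eqref{eq:window} gives
$|\nu^{(2)}|\ge3$. The solitons are disjoint increasing subsequences of a word
with insertion tableau $P$. By Greene's theorem and \eqref{eq:size}, we get
$|\nu^{(2)}|\le3$ and $|\nu^{(3)}|\le1$. Thus $\nu^{(2)}=(2,1)$. Now
$0\le p^{(2)}_1=3-4+q_1(\nu^{(3)})$ gives $|\nu^{(3)}|=1$. So $Q$ has shape
$(n-3,2,1)$, and is good.

By \eqref{eq:goodsteady} and \eqref{eq:equal}, the initial phases of $s_1$ and
$s_2$ are $n-3$ and $0$. That of $s_3$ is $0$ by \eqref{eq:box}. The column
sequence with these phases begins
\[
1,\ 2,\ 1,\ 2,\ 3,\ \ldots,\ n-3,\ 1,
\]
which gives the stated tableau. Conversely, by Theorem \ref{thm:good} this
tableau has steady-state time $n-3$, as was shown in \cite{DGGRS}. \qed

\subsection{Proof of Corollary \ref{cor:motzkin}}
For a standard tableau, (R) is the Richardson condition for the transpose. The
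assertion on patterns follows from part 4 of Theorem \ref{thm:good}. The count
now follows from \cite{KP}; we include a short derivation from the product
formula.

Write $N(\lambda)=N(\lambda,|\lambda|)$, let $\ell(\lambda)$ be the number of
parts, and put
\[
F(x,y)=\sum_\lambda N(\lambda)\,x^{\ell(\lambda)}y^{|\lambda|-\ell(\lambda)+1}.
\]
Let $\bar\lambda$ be $\lambda$ without its first column, and $m=m_1(\lambda)$.
Then $N(\lambda)=\binom{|\bar\lambda|+m}{m}N(\bar\lambda)$. Summing over $m$
shows that $F$ is invariant under the substitution
\[
(x,y)\longmapsto\left(\frac{xy}{1-x},\ \frac{y}{1-x}\right).
\]
This substitution sends $1+y-x$ to $1+y$, and $1+y$ to $(1+y-x)/(1-x)$. Hence
the power series
\[
\Delta=\frac{F}{(1+F)^2}-\frac{y}{(1+y)(1+y-x)}
\]
is invariant as well. Since $F(0,y)=y$, it is divisible by $x$. By invariance
it is divisible by $xy^k$ for every $k$, so $\Delta=0$. Setting $y=x$ gives
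$F=x(1+F+F^2)$. Thus $G=\sum_\lambda N(\lambda)x^{|\lambda|}$ satisfies
$G=1+xG+x^2G^2$, the equation of the Motzkin numbers. \qed

\section{Generalization of the BBS}
\subsection{Generalized BBS}
In the {\em generalized} BBS \cite[Section 5]{Fk}, colors may be repeated and
box $j$ has a capacity $\delta_j\ge1$. A ball jumps to the nearest box strictly
on its right which is not full. Numbering the balls of each color from left to
right is compatible with the evolution and does not change $Q$
\cite[Section 5.2]{Fk}. So we may assume that the colors are distinct. In
particular, if all capacities are $1$, the bound of Theorem \ref{thm:main} and
all of Theorem \ref{thm:good} hold with repeated colors, runs being weakly
increasing.

Let the balls start in the boxes $1,\ldots,L$. The boxes $j\le0$ then play no
role, and we give them capacity $1$. Put
\[
D_l(k)=\sum_{j=1}^k\min(l,\delta_j).
\]
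Now $u_k$ is the multiset of the rows of $Q$ containing $k$, filled up with
$0$'s to size $\delta_k$. Its letters are appended in weakly decreasing order,
and together they build one part $\delta_k$ of $\nu^{(0)}$. The lattice
condition says that the boxes $\le k$ contain no more letters $a$ than the
boxes $<k$ contain letters $a-1$. With these changes, the bijection of
Theorem \ref{thm:KKR} and the linear evolution of Theorem \ref{thm:lin} remain
valid \cite[Sections 2.3 and 3.2]{KSY}. In \eqref{eq:p1}, $k$ is replaced by
$D_l(k)$. We take $\Lambda=\nu^{(1)}$ as the definition of the soliton
partition.

Suppose first that $\delta_j=1$ for all $j>K$, where $K\ge0$. Call a state
{\em steady} if it lies to the right of box $K$ and is steady there. The case
$K=0$ is that of Section 3.

\begin{theorem}\label{thm:gen}
Let $\delta_j=1$ for $j>K$. There are states in the boxes $1,\ldots,L$ with
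soliton partition $\Lambda$ if and only if $D_l(L)\ge q_l(\Lambda)$ for all
parts $l$ of $\Lambda$. In that case:
\begin{enumerate}
\item
Their largest steady-state time is the maximum of the numbers
\[
\left\lceil\frac{D_l(K)}{l}\right\rceil,\qquad
\left\lceil\frac{D_l(L)-q_l(\Lambda)+D_{l'}(K)-D_l(K)}{l'-l}\right\rceil ,
\]
over all parts $l$ and all adjacent parts $l<l'$, respectively.
\item
The number of their $Q$-symbols of shape $\Lambda$ is the product, over the
distinct parts $l$, of
$\binom{D_l(L)-q_l(\Lambda)+m_l(\Lambda)}{m_l(\Lambda)}$.
\end{enumerate}
\end{theorem}

For arbitrary capacities the solitons need not separate. For instance, if all
capacities are at least the number of balls, every ball advances one box per
step. In general we bound the region in which the solitons interact. We do not
claim that this bound is optimal. Let $l_1\le\cdots\le l_r$ be the parts of
$\Lambda$.

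\begin{proposition}\label{prop:wall}
Let the capacities be arbitrary. For each state in the boxes $1,\ldots,L$, the
balls can be divided into increasing words $s_j$ of length $l_j$, and integers
$\gamma_j$ can be chosen, with the following property. Suppose that $K\ge L$
satisfies
\begin{equation}\label{eq:wall}
E_l+(l'-l)\lfloor E_l/l\rfloor\ge D_{l'}(K)-q_{l'}(\Lambda),
\qquad E_l:=D_l(K)-D_l(L),
\end{equation}
for all adjacent parts $l<l'$. Then at every time $t\ge0$, the $i$-th ball of
$s_j$ lies to the right of box $K$ if and only if
$\gamma_j+tl_j+i>D_{l_j}(K)$.
\end{proposition}

The function $D_l(K)/l-D_{l'}(K)/l'$ is nondecreasing in $K$, and grows by at
least $1/(ll')$ at each box of capacity less than $l'$. So \eqref{eq:wall}
holds for all large $K$ if there are infinitely many such boxes.

\subsection{Reduction to the standard BBS}
The proof of Proposition \ref{prop:window} applies without change to the
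generalized BBS, and it may be started at box $K+1$ in place of box $1$. It
shows that the states in the boxes $K+1,\ldots,L$ are described by
\begin{equation}\label{eq:genwindow}
D_l(K)\le\varphi\le D_l(L)+l-2q_l(\Lambda)+q_l(\nu^{(2)}).
\end{equation}

Let $\delta_j=1$ for $j>K$, and let $X_t$ start in the boxes $1,\ldots,L$. For
large $t$, the state $X_t$ lies to the right of $K$, and so it is also a state
$Y_t$ of the standard BBS. Extend $Y_t$ to all times by the standard evolution.
For $k\ge K$ we have $D_l(k)=k+D_l(K)-K$. Hence the strings of $Y_t$ are those
of $X_t$, with the phases of length $l$ lowered by $D_l(K)-K$. It follows that
$X_t=Y_t$ whenever $X_t$ lies to the right of $K$, and that
Proposition \ref{prop:est} applies to $Y_t$ with
\begin{equation}\label{eq:ab}
\alpha_l=K-D_l(K),\qquad\beta_l=D_l(L)+K-D_l(K).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
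Comparing the two bounds in \eqref{eq:est} gives $D_l(L)\ge q_l(\Lambda)$.
Conversely, assume these inequalities. The $Q$-symbols in part 2 are those with
the configuration \eqref{eq:max}. By \eqref{eq:genwindow} with $K=0$, their
phases range freely over $[0,D_l(L)-q_l(\Lambda)]$. This proves existence and
part 2.

By \eqref{eq:genwindow}, $X_t$ lies to the right of $K$ exactly when every
initial phase satisfies $\varphi+tl\ge D_l(K)$. This holds once $t$ reaches the
numbers of the first kind, and these are attained when all phases are $0$.
By \eqref{eq:time} and \eqref{eq:ab}, $Y_t$ is steady once $t$ reaches the
numbers of the second kind. To attain one of these, take \eqref{eq:max} with
the phase $D_l(L)-q_l(\Lambda)$ for the length $l$, and $0$ for the other
lengths. If $X_t$ is steady, then so is the good state $Y_t$, and part 3 of
Theorem \ref{thm:good} gives
\[
D_l(L)-q_l(\Lambda)+tl-D_l(K)\le tl'-D_{l'}(K).\qedhere
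\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:wall}]
Take any $K\ge L$, and replace the capacities to the right of $K$ by $1$. This
changes neither the initial strings nor, at any time, the contents of the boxes
$1,\ldots,K$. Form $Y_t$ as above. By the reverse rule, the part of a state to
the right of $K$ determines that part one step earlier. Hence $X_t$ and $Y_t$
agree to the right of $K$ for all $t\ge0$.

Let $s_j$ be the solitons of $Y_t$, and write their last boxes at late times as
\[
\kappa_j(t)=\gamma_j+(t+1)l_j+K-D_{l_j}(K).
\]
We claim that $s_j$ and $\gamma_j$ do not depend on $K$. Changing $K$ shifts the
phases of each length $l$ by a constant. At a late time, shift the runs of
length $l$ by that constant. The state remains steady and keeps its word. By
the proof of Lemma \ref{lem:strings}, $\nu^{(1)}$ grows through the same shapes
as before. So the selections in $\nu^{(a)}$, $a\ge2$, are the same, and so are
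the $\varepsilon_j$. The shifted state therefore has the shifted phases, and
the claim follows from the injectivity of $R$.

Now assume \eqref{eq:wall}, and extend $\kappa_j(t)$ and $g_j(t)$ linearly to
all $t$. We show that
\begin{equation}\label{eq:imply}
\kappa_j(t+1)>K\quad\Longrightarrow\quad g_j(t)\ge h_j\qquad(j<r).
\end{equation}
This is clear if $l_j=l_{j+1}$, so let $l=l_j<l'=l_{j+1}$. The upper bound in
\eqref{eq:est} gives $\kappa_j(t+1)\le K-E_l+(t+1-r+j)l$. So $\kappa_j(t+1)>K$
implies $t\ge r-j+\lfloor E_l/l\rfloor$. Since
$(r-j)(l'-l)=q_{l'}(\Lambda)-q_l(\Lambda)$, condition \eqref{eq:wall} yields
\[
t(l'-l)\ge D_{l'}(K)-E_l-q_l(\Lambda)=\beta_l-\alpha_{l'}-q_l(\Lambda).
\]
Now \eqref{eq:gap} gives \eqref{eq:imply}.

It remains to prove that, to the right of $K$, the state $Y_t$ is obtained by
placing each $s_j$ with its last ball at $\kappa_j(t)$. We use downward
induction on $t$. If no $\kappa_j(t+1)$ exceeds $K$, there is no ball to the
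right of $K$ at time $t+1$, nor at time $t$. Otherwise let $j$ be the least
index with $\kappa_j(t+1)>K$. Since $g_i(t+1)\ge g_i(t)$, repeated use of
\eqref{eq:imply} gives $g_i(t)\ge h_i$ for all $i\ge j$. So $s_j,\ldots,s_r$,
placed as at time $t$, form a steady state. Its successor agrees with $Y_{t+1}$
to the right of $K$, and hence it agrees with $Y_t$ there. For $i<j$ we have
$\kappa_i(t)\le K$. This completes the induction.
\end{proof}

\section{Summary based on examples}
We write $e$ for an empty box, and also for the letter $\infty$.

\begin{example}
The permutation $452361$, taken from \cite{DGGRS}, has column sequence
$121231$. It satisfies (R), so $\Lambda=(3,2,1)$. The phases of the free
letters $1,2,3$ at time $t$ are $(3+t,\,2t,\,3t)$, and they give the following
column sequences.
\[
\begin{array}{c|l|l|c}
t&\mbox{state}&\mbox{column sequence}&\mbox{phases}\\ \hline
0&452361&121231&(3,0,0)\\
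1&ee45e2136&ee12e1123&(4,2,3)\\
2&eeee452ee136&eeee121ee123&(5,4,6)\\
3&eeeeee425eee136&eeeeee112eee123&(6,6,9)
\end{array}
\]
The phases are first ordered at $t=3=t(\Lambda,6)$. This is the extremal case
of Corollary \ref{cor:n-3} for $n=6$.
\end{example}

\begin{example}
The permutation $5623714$ has column sequence $1212313$. Here $c^{[2]}$ begins
with $2233$, so (R) fails. Indeed, $P$ has shape $(3,3,1)$, while
$\Lambda=(3,2,2)$. Theorem \ref{thm:main} gives the bound $7-6=1$, and the next
state $ee56e27134$ is steady.
\end{example}

\begin{example}
For a hook $\Lambda=(s,1^k)$ with $s\ge2$, $k\ge1$ and $L=s+k$, we get
$t(\Lambda,L)=1$, as in \cite{CFGSZ}. In general
$t(\Lambda,L)\le L-q_1(\Lambda)$, and $q_1(\Lambda)$ is the number of runs at
any time \cite{LLPS}. So the steady-state time of a permutation never exceeds
its number of ascents. When empty boxes are allowed, the state
$23e\cdots e1$ of width $L$ needs $L-2$ steps.
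\end{example}

\begin{example}
For the shapes $(5)$, $(4,1)$, $(3,2)$, $(3,1,1)$, $(2,2,1)$, $(2,1^3)$ and
$(1^5)$, the numbers of good standard tableaux are $1,4,2,6,3,4,1$. Their sum
is $21=M_5$.
\end{example}

\end{document}
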